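\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nn}{\tilde n}

\title{The cycle lemma and the\\ Minimal Resolution Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
{\sl We prove the Minimal Resolution Conjecture for $\gamma\le\binom{r+2}2$ general points in $\PP^r$ whenever $\gamma$ is divisible by $r+1$ or by $r+2$. The conjecture predicts that $\gamma$ general points have property $N_p$ exactly when $\gamma\le (r+1)(r+2)/(p+2)$. This is known to be false, but we show that it is correct up to an error of less than $p$ points, for all $r$ and $p$. We also bound the length of the linear strand. The results hold in every dimension and every characteristic. The proofs collide the points in clusters arranged around a circle, so that the limiting Koszul cycles are described by lattice paths.}

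\section{Introduction}

Let $\Gamma$ be a general set of $\gamma$ points in $\PP^r$, with ideal $I_\Gamma$ in the polynomial ring $S$ over a field $K$, and write
$$\beta_{i,j}=\dim_K\operatorname{Tor}^S_i(S/I_\Gamma,K)_j .$$
The Minimal Resolution Conjecture (MRC) of Lorenzini [1993] says that these numbers are as small as the Hilbert function allows. It is true for $r\le4$ (see Ballico-Geramita [1986] and Walter [1995]), and for $\gamma>6^{r^3\log r}$ (Hirschowitz-Simpson [1996]). Eisenbud and Popescu [1999] showed that it fails for every $r\ge6$, $r\ne9$. Eisenbud, Popescu, Schreyer and Walter [2002] extended the failure, for these $r$, to all $\gamma$ with $r+2+\sqrt{r+2}\le\gamma\le r+(3+\sqrt{8r+1})/2$.

All these counterexamples lie in the {\it quadratic range}
$$r+1\le\gamma\le\binom{r+2}2,$$
which is the subject of this paper. Here the betti table of $I_\Gamma$ has two rows, related by
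\begin{equation}\label{euler}
\beta_{p+1,p+2}-\beta_{p,p+2}=\binom rp(\gamma_p-\gamma),
\qquad\text{where}\quad \gamma_p=\frac{(r+1)(r+2)}{p+2}.
\end{equation}
The MRC says that one of the two terms on the left vanishes for each $p$ with $1\le p\le r-1$. The vanishing of $\beta_{p,p+2}$ is property $N_p$: the ideal is generated by quadrics and its resolution is linear for $p$ steps. The vanishing of $\beta_{p+1,p+2}$ means that the linear strand has length at most $p$.

The classical positive results for arbitrary $r$ concern the ends of the quadratic range, such as $\gamma\le r+4$, or the end of the resolution; Eisenbud-Popescu [1999] gives a survey. Green and Lazarsfeld [1988] proved $N_p$ for any $2r+1-p$ points in linearly general position, a number far smaller than $\gamma_p$ when $p$ is small compared with $r$. Our first result gives the whole betti table at regularly spaced values throughout the range.

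\begin{theorem}\label{main1}
Let $r+1\le\gamma\le\binom{r+2}2$. If $\gamma$ is divisible by $r+1$ or by $r+2$, then the Minimal Resolution Conjecture holds for a general set of $\gamma$ points in $\PP^r$.
\end{theorem}

It comes from two vanishing theorems that apply to any number of points in the range.

\begin{theorem}\label{main2}
Let $\Gamma\subset\PP^r$ be a general set of $\gamma$ points, with $r+1\le\gamma\le\binom{r+2}2$, and let $1\le p\le r-1$. Let $m$ and $e$ be the least nonnegative residues of $r+2$ and $-(r+2)$ modulo $p+2$.
\begin{itemize}
\item[a)] If $\displaystyle\gamma\le\gamma_p-\frac{m(m-1)}{p+2}$, then $\Gamma$ has property $N_p$. In particular this is so whenever $\gamma\le\gamma_p-p$.
\item[b)] If $\displaystyle\gamma\ge\gamma_p+\frac{e(r-p-1)}{p+2}$, then $\beta_{p+1,p+2}=0$.
\end{itemize}
\end{theorem}

By (\ref{euler}), property $N_p$ is impossible for $\gamma>\gamma_p$. Thus a) determines the largest number of general points with property $N_p$ up to an error less than $p$, however large $r$ may be. The known counterexamples show that neither error term can be dropped (Remark \ref{sharp}). We do not decide whether those are the only counterexamples: for each $p$ the theorem leaves open an interval around $\gamma_p$ of length less than $r$, and it says nothing about $\gamma>\binom{r+2}2$.

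When $2(p+2)>r+2$, the bound in a) is $2r+1-p$, and the statement is contained in the theorem of Green and Lazarsfeld. In characteristic zero, the case $\gamma=2r+2$ of Theorem \ref{main1} with $r$ even can also be obtained by putting the points on a canonical curve and combining Voisin [2005] with Farkas-Musta\c t\u a-Popa [2003]. We use none of these results. Our proof has three steps.

\begin{itemize}
\item[I.] If $\Gamma$ contains the coordinate points, a linear syzygy of degree $p+2$ is represented by a function on each set $I$ of $p+2$ coordinates. The syzygy is zero when all these functions are constant.

\item[II.] We number the coordinate points cyclically and let the other points approach them at widely separated rates. Each $I$ defines a lattice path. In the limit, the function on $I$ is constant along any stretch where the path stays above its starting height. The cycle lemma then gives b).

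\item[III.] For a) we carry out II in a larger projective space and project into $\PP^r$. After degenerating the projection, we find that a syzygy is determined by its functions on those $I$ that are ballot sequences. Counting these gives exactly the expected betti number.
\end{itemize}

Specializing to infinitely near points is a standard device in interpolation problems. The combinatorics of II is that of the cycle lemma of Dvoretzky and Motzkin [1947] and the bracket matching of Greene and Kleitman [1976].

Sections 2, 3 and 4 carry out the three steps. In Section 5 we deduce the theorems, and give applications to pure resolutions and to general spaces of quadrics.

\medskip
\noindent{\bf Notation:} The field $K$ is algebraically closed, of any characteristic. We fix $p$ with $1\le p\le r-1$ and put
$$n=r+1,\qquad N=p+2,\qquad \rho=\binom{n-1}{N-2},$$
so that $3\le N\le n$ and $\gamma_p=n(n+1)/N$. We write $V=S_1$, and represent points by vectors in $V^*$, which has basis $e_1,\dots,e_n$. Intervals are intervals of integers.

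\section{Koszul cycles and their limits}

We regard an element of $V\otimes\wedge^{N-1}V$ as a multilinear form $\xi(x;y_1,\dots,y_{N-1})$ on $V^*$ that is alternating in the $y_i$. The forms that are alternating in all $N$ arguments make up a copy of $\wedge^NV$. For a list $\Gamma$ of vectors in $V^*$, set
$$Z(\Gamma)=\{\xi\mid \xi(x;x,-,\dots,-)=0\text{ for all }x\in\Gamma\}\supset\wedge^NV .$$
Let $z(\gamma)$ be the dimension of $Z(\Gamma)$ for a general list of $\gamma$ vectors. By semicontinuity, $z(\gamma)\le\dim Z(\Gamma)$ for every list of $\gamma$ vectors defined over any extension field of $K$.

\begin{lemma}\label{koszul}
For a general set of $\gamma$ points in the quadratic range, formula {\rm(\ref{euler})} holds and
$$\beta_{p+1,p+2}=z(\gamma)-\binom nN .$$
As $\gamma$ increases within this range, $\beta_{p+1,p+2}$ does not increase and $\beta_{p,p+2}$ does not decrease.
\end{lemma}

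\begin{proof}
The ring $R=S/I_\Gamma$ is Cohen-Macaulay of dimension one, with Hilbert function $1,n,\gamma,\gamma,\dots$, so it has regularity at most $2$. The degree $N$ part of its Koszul complex is
$$0\to\wedge^NV\to R_1\otimes\wedge^{N-1}V\to R_2\otimes\wedge^{N-2}V\to\cdots\to R_N\to0 .$$
Its homology occurs only at the terms involving $R_1$ and $R_2$, where it has dimensions $\beta_{p+1,p+2}$ and $\beta_{p,p+2}$. The cycles in $R_1\otimes\wedge^{N-1}V$ form the space $Z(\Gamma)$, which gives the displayed formula. The Euler characteristic gives
$$\beta_{p+1,p+2}-\beta_{p,p+2}=n\binom n{N-1}-\binom nN-\gamma\rho=\rho(\gamma_p-\gamma).$$
Finally, $\xi(x;x,-,\dots,-)$ lies in the $\rho$-dimensional space $\wedge^{N-2}(x^\perp)$. Hence $z(\gamma)-\rho\le z(\gamma+1)\le z(\gamma)$, and the last assertion follows.
\end{proof}

The maximal shifts in the resolution of a Cohen-Macaulay ring strictly increase. So $\beta_{p,p+2}=0$ implies $\beta_{i,i+2}=0$ for $i\le p$, and is indeed equivalent to $N_p$.

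Now suppose that $\xi\in Z(e_1,\dots,e_n)$. For an $N$-element set $I=\{i_1<\dots<i_N\}$ in $[1,n]$, define a function $h_I$ on $I$ by
$$h_I(i_t)=(-1)^{t-1}\xi(e_{i_t};e_{i_1},\dots,\widehat{e_{i_t}},\dots,e_{i_N}).$$
Since $\xi$ vanishes on any list of basis vectors with a repetition, the functions $h_I$ determine $\xi$. Moreover, $\xi\in\wedge^NV$ if and only if every $h_I$ is constant. We write $e_J$ for the list of basis vectors indexed by a set $J$. If $|J|=N-2$, $a\notin J$ and $c\ne a$, then
\begin{equation}\label{polar}
\xi(e_a;e_c,e_J)+\xi(e_c;e_a,e_J)=
\begin{cases}
\pm\bigl(h_{J\cup\{a,c\}}(a)-h_{J\cup\{a,c\}}(c)\bigr)&\text{if }c\notin J,\\
0&\text{if }c\in J.
\end{cases}
\end{equation}

Our degenerations take place over $F=K((\tau))$, with valuation $\val$. If $W$ is a finite-dimensional $K$-vector space, we call a vector of $W\otimes F$ {\it integral} if it lies in $W\otimes K[[\tau]]$, and we denote its reduction modulo $\tau$ by a bar. An integral vector is {\it primitive} if its reduction is nonzero. Every nonzero vector has a primitive multiple. For an $F$-subspace $U\subset W\otimes F$, the reductions of the integral vectors of $U$ form a subspace $\lim U\subset W$ of dimension $\dim_FU$.

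\section{Clusters on a circle}

In this section indices are read modulo $n$, and we identify subsets of $[1,n]$ with periodic subsets of $\ZZ$. Fix positive integers $k_1,\dots,k_n$, called {\it weights}, with sum $\gamma$.

\begin{definition}
The {\rm height function} $H_I:\ZZ\to\ZZ$ of a subset $I$ is given by $H_I(1)=0$ and
$$H_I(y+1)-H_I(y)=\begin{cases}k_y-1&\text{if }y\in I,\\-1&\text{if }y\notin I.\end{cases}$$
For integers $a<b$, we say that $a$ {\rm covers} $b$ in $I$ if $H_I(y)>H_I(a)$ for all $y\in(a,b]$.
\end{definition}

If $a$ covers $b$, then $a\in I$. The relation depends only on $I\cap[a,b)$, and it persists when $I$ is enlarged. We will often use the following observation:
\begin{equation}\label{last}
\text{\sl the last point of $[x,b]$ where $H_I$ is minimal equals $b$ or covers $b$.}
\end{equation}

We now place a cluster of $k_a$ points near each $e_a$. Put $C=2^{\gamma n}$ and
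$$w(d,l)=2^{\gamma(n-d)-l}\qquad(1\le d<n,\ 1\le l<\gamma).$$
Then $2w(d,l)\le C$, and $w$ drops by a factor of at least $2$ whenever $(d,l)$ increases in the lexicographic order. Let $\Gamma_\tau$ be the list of $\gamma$ vectors over $F$ consisting of $e_1,\dots,e_n$ and
$$x_{a,l}=e_a+\tau^C\sum_{d=1}^{n-1}\tau^{-w(d,l)}e_{a+d}\qquad(1\le a\le n,\ 1\le l<k_a).$$

\begin{proposition}\label{limit}
Every element of $\lim Z(\Gamma_\tau)$ lies in $Z(e_1,\dots,e_n)$, and satisfies $h_I(a)=h_I(b)$ whenever $a,b\in I$, $a<b<a+n$, and $a$ covers $b$ in $I$.
\end{proposition}

\begin{proof}
The first assertion is clear. Call a pair $a,b\in I$ with $a<b<a+n$ a {\it link} of $I$ if
$$H_I(a)<H_I(b)\le H_I(y)\quad\text{for all }y\in(a,b].$$
Its {\it type} is the pair $(d,l)$, where $d=b-a$ and $l=H_I(a+1)-H_I(b)+1$. Note that $1\le l<k_a$.

If $a$ covers $b\in I$ and $b<a+n$, then $a$ is joined to $b$ by an increasing chain of links. Indeed, let $a'$ be the last integer before $b$ with $H_I(a')<H_I(b)$. Then $a',b$ is a link, and either $a=a'$ or $a$ covers $a'$, so we may continue with $a'$.

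It therefore suffices to show, for integral $\xi\in Z(\Gamma_\tau)$, that every link of type $(d,l)$ satisfies
\begin{equation}\label{estimate}
\val\bigl(h_I(a)-h_I(b)\bigr)\ge w(d,l)/2 .
\end{equation}
We prove this for all $I$ at once, by lexicographic induction on the type.

Put $P=I\setminus\{b\}$ and $J=P\setminus\{a\}$. Expand the equation $\xi(x_{a,l};x_{a,l},e_J)=0$ and divide by $\tau^C$. The term $\xi(e_a;e_a,e_J)$ vanishes, and the terms quadratic in $x_{a,l}-e_a$ remain integral. By (\ref{polar}), the sum
\begin{equation}\label{sum}
\sum_{\substack{a<c<a+n\\ c\notin P}}\pm\,\tau^{-w(c-a,l)}\bigl(h_{P\cup\{c\}}(a)-h_{P\cup\{c\}}(c)\bigr)
\end{equation}
is integral. Its terms with $c>b$ have valuation at least $-w(d,l)/2$.

Consider a term with $c<b$. The sets $P\cup\{c\}$ and $I$ agree on $[a,c)$, so $a$ covers $c$ in $P\cup\{c\}$ and is joined to $c$ by a chain of links. If the chain has more than one link, each has length less than $c-a$. If it has just one, its type is $(c-a,l')$ with $l'=H_I(a+1)-H_I(c)+1$. Here $l'<l$, because $c\notin I$ gives $H_I(c)>H_I(c+1)\ge H_I(b)$. In both cases every link in the chain has type preceding $(c-a,l)$. By induction,
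$$\val\bigl(h_{P\cup\{c\}}(a)-h_{P\cup\{c\}}(c)\bigr)\ge w(c-a,l),$$
so the term is integral.

The remaining term of (\ref{sum}), with $c=b$, must therefore have valuation at least $-w(d,l)/2$. This is (\ref{estimate}).
\end{proof}

\begin{theorem}\label{injective}
If $\sum_{a\in I}k_a>n$ for every $N$-element set $I\subset[1,n]$, then $z(\gamma)=\binom nN$.
\end{theorem}

\begin{proof}
For each such $I$, the function $H_I$ increases by a positive constant over each period. So there is a last point $a\in[1,\infty)$ at which it is minimal, and $a$ covers every later integer. By Proposition \ref{limit}, each $h_I$ is constant for every element of $\lim Z(\Gamma_\tau)$. Hence $\lim Z(\Gamma_\tau)=\wedge^NV$.
\end{proof}

\begin{example}
Take $n=5$, $N=3$ and all weights $2$. Every $I$ is a rotation of $\{1,2,3\}$ or $\{1,2,4\}$, and in both of these $1$ covers the other two elements. So the five quadrics through $10$ general points of $\PP^4$ have no linear syzygy, and (\ref{euler}) gives the resolution
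$$0\to S(-6)^5\to S(-5)^{16}\to S(-4)^{15}\to S(-2)^5\to S .$$
\end{example}

\section{Projections of the clusters}

Throughout this section $k$ is a positive integer with $kN\le n+1$, all weights equal $k$, and
$$m=n+1-kN,\qquad \nn=n+m .$$

\begin{theorem}\label{surjective}
We have $\displaystyle z(k\nn)\le\binom nN+\frac{m(m-1)}N\,\rho$.
\end{theorem}

If $m=0$ this is a case of Theorem \ref{injective}, so we assume that $m\ge1$. From now on, heights and covering refer to a circle of length $\nn$.

Let $u=(u_1,\dots,u_{\nn})$ be a list of vectors in $V^*$. For $N$-element sets $I\subset[1,\nn]$ we define $h_I$ as in Section 2, with the $u_a$ in place of the $e_a$. Let $Y(u)\subset V\otimes\wedge^{N-1}V$ be the space of forms $\xi$ satisfying
\begin{itemize}
\item[(Y1)] $\xi(u_a;u_a,-,\dots,-)=0$ for all $a$;
\item[(Y2)] $h_I(a)=h_I(b)$ whenever $a,b\in I$, $a<b<a+\nn$, and $a$ covers $b$ in $I$.
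\end{itemize}
This space contains $\wedge^NV$.

\begin{lemma}\label{project}
For every list $u$ defined over $F$ we have $z(k\nn)\le\dim Y(u)$.
\end{lemma}

\begin{proof}
Since $\dim Y(u)$ is upper semicontinuous in $u$, we may assume that $u$ is defined over $K$. Let $\pi:K^{\nn}\to V^*$ send the standard basis to the $u_a$, and let $\Gamma_\tau$ be the list of $k\nn$ vectors in $F^{\nn}$ constructed in Section 3. If $\xi\in Z(\pi\Gamma_\tau)$ is integral, then $\pi^*\xi$ is an integral element of $Z(\Gamma_\tau)$. Proposition \ref{limit}, applied to $\pi^*\bar\xi$, says that $\bar\xi\in Y(u)$. Thus $\lim Z(\pi\Gamma_\tau)\subset Y(u)$.
\end{proof}

We use the following list. Put $D_j=n^{m-j}$ and
$$u_a=e_a\quad(1\le a\le n),\qquad u_{n+j}=\sum_{b=1}^n\tau^{(n-b)D_j}e_b\quad(1\le j\le m).$$

\begin{lemma}\label{flag}
For $1\le j\le m$ and $1\le s\le n$, let $U_{j,s}$ be the span of the $u_a$ with $a\in(n+j-s,n+j]$. Then $\lim U_{j,s}=\langle e_{n-s+1},\dots,e_n\rangle$.
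\end{lemma}

\begin{proof}
Put $i=\min(j,s)$, $\nu=n-s+i$ and $v(\lambda)=\sum_{b=1}^\nu\lambda^{\nu-b}e_b$. The space $U_{j,s}$ is spanned by $e_{\nu+1},\dots,e_n$ and by $v(\lambda_1),\dots,v(\lambda_i)$, where the $\lambda_t$ are distinct positive powers of $\tau$. For $1\le t\le i$, the divided difference of $v$ at $\lambda_1,\dots,\lambda_t$ is integral and reduces to $e_{\nu-t+1}$. So the limit contains the $s$ stated vectors, and its dimension is at most $s$.
\end{proof}

We need some terminology for a set $I\subset[1,n]$. Call $I$ {\it closed} if $H_I(n+1)<H_I(y)$ for all $y\in[1,n]$. Thus $I$ fails to be closed exactly when
\begin{equation}\label{open}
k\,\bigl|I\cap(n-s,n]\bigr|\ge s\quad\text{for some }s\in[1,n].
\end{equation}
Call $b\in I$ a {\it root} if $H_I(b)$ is the minimum of $H_I$ on $[1,b]$. The first element of $I$ is a root. The roots cut $I$ into {\it blocks}, each consisting of a root and the elements of $I$ that follow it before the next root.

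If $c\in I$ is not a root, then by (\ref{last}) the last point of $[1,c]$ where $H_I$ is minimal covers $c$, and this point is the root of the block of $c$. Hence (Y2) implies that $h_I$ is constant on each block.

\begin{proposition}\label{closed}
Let $\xi\in Y(u)$. If $h_I$ is constant for every closed $N$-element set $I\subset[1,n]$, then $\xi\in\wedge^NV\otimes F$.
\end{proposition}

\begin{proof}
After subtracting an alternating form, we may assume that $h_I$ vanishes on the last block of every $N$-element set $I\subset[1,n]$. In particular $h_I=0$ when $I$ is closed. We must show that $\xi=0$.

We first note a consequence of this normalization for $N$-element sets $I\subset[1,\nn]$:
\begin{equation}\label{gauge}
\text{\sl if $a\in[1,n]$ covers $n+1$ in $I$, then $h_I(a)=0$.}
\end{equation}
Indeed, expanding the vectors $u_{n+j}$ in the basis expresses $h_I(a)$ as a combination of values $h_{I'}(a)$ with $I\cap[1,n]\subset I'\subset[1,n]$. In each $I'$ the element $a$ still covers $n+1$. So no root follows $a$, and $h_{I'}(a)=0$.

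\medskip
{\it Step 1. The form $\eta_j=\xi(u_{n+j};-,\dots,-)$ is zero for $1\le j\le m$.}

We use induction on $j$. First let $P\subset[1,n]$ be a closed set with $N-1$ elements. By (Y1), $\eta_j(e_P)$ is a combination of the values $h_I(b)$, with $b\in[1,n]\setminus P$ and $I=P\cup\{b\}$. Such a value is zero if $b$ lies in the last block of $I$. Otherwise $I$ has a root $a>b$. Since $P$ is closed and $H_I-H_P$ is constant on $[a,n+1]$, we have $H_I(n+1)<H_I(y)$ for $y\in[a,n]$. The same holds for $y\in[1,a)$, because $a$ is a root. So $I$ is closed, and again $h_I(b)=0$. Thus
\begin{equation}\label{etaclosed}
\eta_j(e_P)=0\quad\text{for closed }P .
\end{equation}

Next let $s\in[1,n]$ and $k\ell\ge s$. We claim that
\begin{equation}\label{etaopen}
\text{\sl $\eta_j$ vanishes whenever $\ell$ of its arguments lie in $U_{j,s}$.}
\end{equation}
By multilinearity it suffices to evaluate $\eta_j$ on the $u_a$ with $a\in P$, where $P\subset[1,n+j]$ has $N-1$ elements, at least $\ell$ of them in $(n+j-s,n+j]$. If $n+j\in P$, the value is zero by (Y1). Otherwise it is $\pm h_I(n+j)$, where $I=P\cup\{n+j\}$. Now
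$$H_I(n+j)-H_I(n+j+1-s)\ge k\ell-(s-1)>0,$$
so by (\ref{last}) some $a\in[1,n+j)$ covers $n+j$. By (Y2), $h_I(n+j)=h_I(a)$. This is zero by (\ref{gauge}) if $a\le n$, and by induction if $a>n$. The claim follows.

Suppose that $\eta_j\ne0$, and let $\eta$ be a primitive multiple of it. Let $P\subset[1,n]$ be a set of $N-1$ elements that is not closed, and choose $s$ for it as in (\ref{open}). By Lemma \ref{flag}, each $e_c$ with $c\in P\cap(n-s,n]$ is the reduction of an integral vector of $U_{j,s}$. So (\ref{etaopen}) gives $\bar\eta(e_P)=0$. Together with (\ref{etaclosed}) this says that $\bar\eta=0$, a contradiction.

\medskip
Now suppose that $\xi\ne0$, and scale it to be primitive. For $I\subset[1,n]$, let $\mu(I)$ be the minimum of $H_I$ on $[1,n+1]$. Define the {\it depth} of a root $b$ of $I$ to be $H_I(b)-\mu(I)\ge0$. In the next two steps we show that $\val h_I(b)>0$ for every root of every $N$-element set $I\subset[1,n]$. Since $h_I$ is constant on blocks, this gives $\bar\xi=0$, and that contradiction finishes the proof.

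\medskip
{\it Step 2. If a root $b$ of $I$ has depth $j-1$, with $1\le j\le m$, then $\val h_I(b)\ge D_j$.}

We use induction on $j$. With $P=I\setminus\{b\}$, the equation $\eta_j(e_P)=0$ reads
$$h_I(b)=\sum_{c\in[1,n]\setminus I}\pm\,\tau^{(b-c)D_j}\,h_{P\cup\{c\}}(c).$$
The terms with $c<b$ have valuation at least $D_j$.

Let $c>b$ and put $I'=P\cup\{c\}$. The corresponding term is zero unless $I'$ has a root $a>c$. In that case $\mu(I')$ is attained on $[a,n+1]$, where $H_{I'}=H_I$, so $\mu(I')\ge\mu(I)$. On the other hand, the root $b'$ of the block of $c$ in $I'$ satisfies
$$H_{I'}(b')=\min_{[1,c]}H_{I'}\le H_{I'}(b+1)=H_I(b)-1 .$$
So $b'$ has smaller depth than $b$. This forces $j\ge2$, and by induction $h_{I'}(c)=h_{I'}(b')$ has valuation at least $D_{j-1}=nD_j$. Since $c-b<n$, this term too has valuation at least $D_j$.

\medskip
{\it Step 3. If a root $b$ of $I$ has depth at least $m$, then $\val h_I(b)>0$.}

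Put $f=-H_I(b)\ge0$. Then $H_I\ge-f$ on $[1,b]$, while $\mu(I)\le-f-m$. So $\mu(I)$ is attained at a point $n+1-s>b$. Let $\ell=|I\cap(n-s,n]|$. Since $H_I(n+1)=kN-n=1-m$, we have
$$k\ell-s=H_I(n+1)-\mu(I)\ge f+1 .$$
In particular $s\ge1$.

Let $I'\subset[1,\nn]$ be any $N$-element set that contains $I\cap[1,b]$ and has at least $\ell$ elements in $(\nn-s,\nn]$. Put $x=\nn+1-s$, so that $x>b$. Continuing around the circle, we find for $y\in[1,b]$ that
$$H_{I'}(\nn+y)-H_{I'}(x)\ge(k\ell-s)+H_I(y)\ge1 .$$
Hence the last point $a$ of $[x,\nn+b]$ where $H_{I'}$ is minimal satisfies $b<a\le\nn$, and it covers $\nn+b$. By (Y2), $h_{I'}(b)=h_{I'}(a)$. This is zero by Step 1 if $a>n$, and by (\ref{gauge}) if $a\le n$.

By multilinearity, $\xi(e_b;e_{I\cap[1,b)},-,\dots,-)$ vanishes whenever $\ell$ of the remaining arguments lie in $U_{m,s}$. Using Lemma \ref{flag}, take these $\ell$ arguments to be integral vectors reducing to the $e_c$ with $c\in I\cap(n-s,n]$. Take the others to be the $e_c$ with $c\in I\cap(b,n-s]$. Reduction modulo $\tau$ gives $\val h_I(b)>0$.
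\end{proof}

It remains to count blocks. We use the cycle lemma of Dvoretzky and Motzkin [1947] in its usual form: a sequence of integers $\ge-1$ with sum $-s<0$ has exactly $s$ cyclic shifts whose proper partial sums all exceed $-s$.

\begin{lemma}\label{count}
Let $B(I)$ be the number of blocks of $I$. Summing over the closed $N$-element sets $I\subset[1,n]$, we have
$$\sum_I\bigl(B(I)-1\bigr)=\frac{m(m-1)}N\,\rho .$$
\end{lemma}

\begin{proof}
Put $\sigma=m-1$, so that $n=kN+\sigma$ and $H_I(n+1)=-\sigma$. If $\sigma=0$ there are no closed sets, and both sides vanish. Assume that $\sigma\ge1$.

Consider paths with steps $k-1$ and $-1$, giving each step of the first kind the weight $t$. An {\it excursion} is a path, possibly empty, that ends at its initial height and never goes below it. Let $T(t)$ be the generating function of excursions. An excursion is uniquely a concatenation of indecomposable ones, so these have generating function $1-1/T$.

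A path that first reaches height $-s$ at its last step consists of $s$ excursions, each followed by a step $-1$. So the cycle lemma gives
$$[t^N]\,T^s=\frac s{kN+s}\binom{kN+s}N .$$
The closed sets correspond to these paths with $s=\sigma$, and their roots are the starting points of the indecomposable excursions. Closed sets with one marked root are therefore counted by
$$\sigma T^{\sigma-1}\cdot T(1-1/T)T=\sigma(T^{\sigma+1}-T^\sigma).$$
Thus the sum in question is
\begin{align*}
[t^N]\bigl(\sigma T^{\sigma+1}-(\sigma+1)T^\sigma\bigr)
&=\sigma(\sigma+1)\left(\frac1{n+1}\binom{n+1}N-\frac1n\binom nN\right)\\
&=\frac{m(m-1)}N\left(\binom n{N-1}-\binom{n-1}{N-1}\right),
\end{align*}
and the last difference is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surjective}]
For each closed $I$, the functions that are constant on blocks, taken modulo the constant functions, form a space of dimension $B(I)-1$. By Proposition \ref{closed}, the map $\xi\mapsto(h_I)$ embeds $Y(u)/(\wedge^NV\otimes F)$ in the direct sum of these spaces. Now apply Lemmas \ref{project} and \ref{count}.
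\end{proof}

\section{Cases of the Minimal Resolution Conjecture}

Both theorems of the introduction follow from the next statement.

\begin{proposition}\label{both}
Let $\Gamma$ be a general set of $\gamma$ points in the quadratic range, and let $k\ge1$ be an integer.
\begin{itemize}
\item[a)] If $kN\le n+1$ and $\gamma\le k(2n+1-kN)$, then $\beta_{p,p+2}=0$.
\item[b)] If $kN\ge n+1$ and $\gamma\ge n+1+k(n-N)$, then $\beta_{p+1,p+2}=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For a), put $m=n+1-kN$. Then
\begin{equation}\label{tangent}
k(2n+1-kN)=k(n+m)=\gamma_p-\frac{m(m-1)}N ,
\end{equation}
and this number lies in the quadratic range. By Lemma \ref{koszul} we may assume that it equals $\gamma$. Theorem \ref{surjective} then gives $\beta_{p+1,p+2}\le\rho(\gamma_p-\gamma)$, and (\ref{euler}) forces $\beta_{p,p+2}=0$.

For b), we may take $k$ minimal with $kN\ge n+1$. Then $k\ge2$, and $e=kN-n-1$ satisfies $0\le e<N\le n$. Give $e$ of the indices the weight $k-1$, and the rest the weight $k$. Any $N$ weights have sum at least $kN-e=n+1$. The total weight is
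\begin{equation}\label{chord}
kn-e=n+1+k(n-N)=\gamma_p+\frac{e(n-N)}N .
\end{equation}
The result follows from Theorem \ref{injective} and Lemma \ref{koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Proposition \ref{both} with $k=\lfloor(n+1)/N\rfloor$ in a) and $k=\lceil(n+1)/N\rceil$ in b), and use (\ref{tangent}) and (\ref{chord}). For the last assertion of a), note that $m(m-1)\le p(p+1)<p(p+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Write $\gamma=kn$ or $\gamma=k(n+1)$, and fix $p$. If $kN\le n$, then $\gamma\le k(n+1)\le k(2n+1-kN)$, so $\beta_{p,p+2}=0$. If $kN\ge n+1$, then $\gamma\ge kn\ge n+1+k(n-N)$, so $\beta_{p+1,p+2}=0$.
\end{proof}

For the other values of $\gamma$, any failure is confined to a definite part of the resolution.

\begin{corollary}
Let $\gamma$ lie in the quadratic range, and put $k=\lfloor\gamma/(r+1)\rfloor$. For $\gamma$ general points, $\beta_{p,p+2}$ and $\beta_{p+1,p+2}$ have their conjectured values unless
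$$\frac{r+2}{k+1}<p+2<\frac{r+2}k .$$
If $k(k+1)\ge r+2$, this leaves at most one value of $p$ in doubt.
\end{corollary}

\begin{proof}
If $(k+1)N\le n+1$, apply Proposition \ref{both} a) with $k+1$ in place of $k$. If $kN\ge n+1$, apply b).
\end{proof}

If $\gamma$ points have a pure resolution with degree sequence $0,2,\dots,p+1,p+3,\dots,r+2$, then (\ref{euler}) forces $\gamma=\gamma_p$. We obtain a partial converse.

\begin{corollary}\label{pure}
If $p+2$ divides $r+1$ or $r+2$, then $\gamma_p$ general points in $\PP^r$ have a pure resolution with this degree sequence. In particular, when $p+2$ is a prime power, a set of points with such a resolution exists if and only if $\gamma_p$ is an integer.
\end{corollary}

\begin{proof}
The number $\gamma_p$ is a multiple of $r+2$ or of $r+1$, so Theorem \ref{main1} and (\ref{euler}) give the resolution. A prime power dividing $(r+1)(r+2)$ divides one of the two factors.
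\end{proof}

The same question can be asked for the Artinian algebras defined by general forms of one degree together with all forms of the next (see Eisenbud-Popescu [1999] and Boij [2000]).

\begin{corollary}
Let $0\le q\le\binom{r+1}2$, and suppose that $q\equiv0\pmod{r+1}$ or $q\equiv1\pmod{r+2}$. The ideal in $r$ variables generated by all cubics and by a general space of quadrics of codimension $q$ has a quotient with $\beta_{i,j}\beta_{i+1,j}=0$ for all $i,j$.
\end{corollary}

\begin{proof}
These quotients have Hilbert function $1,r,q$ and are parametrized by a Grassmannian. An Artinian reduction of $r+1+q$ general points is a member of the family, and it has the stated property by Theorem \ref{main1}. The property is open.
\end{proof}

\begin{remark}\label{sharp}
Let $s\ge3$, $\binom{s+1}2\le r\le s^2-2$ and $p=r-s$. Eisenbud, Popescu, Schreyer and Walter [2002] show that $r+s+2$ general points fail $N_p$, although $r+s+2\le\gamma_p$. The bound in Proposition \ref{both} a) with $k=1$ is $r+s+1$. So in these infinitely many cases the bound of Theorem \ref{main2} a) is best possible, and is smaller than $\lfloor\gamma_p\rfloor$.

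The case of $12$ points in $\PP^7$, where $p=4$ and $\gamma_p=12$, has $\beta_{5,6}=\beta_{4,6}\ne0$. Here the bound $\gamma\ge13$ of Theorem \ref{main2} b) is also best possible. The same example shows that the first assertion of Corollary \ref{pure} fails if we only assume that $\gamma_p$ is an integer.
\end{remark}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}

\item E.~Ballico, A.V.~Geramita: The minimal free resolution of the ideal of $s$ general points in $\PP^3$, {\sl CMS Conf. Proc.} {\bf 6} (1986), 1--10.

\item M.~Boij: Artin level algebras, {\sl J. Algebra} {\bf 226} (2000), 361--374.

\item A.~Dvoretzky, Th.~Motzkin: A problem of arrangements, {\sl Duke Math. J.} {\bf 14} (1947), 305--313.

\item D.~Eisenbud, S.~Popescu: Gale duality and free resolutions of ideals of points, {\sl Invent. Math.} {\bf 136} (1999), 419--449.

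\item D.~Eisenbud, S.~Popescu, F.-O.~Schreyer, C.~Walter: Exterior algebra methods for the Minimal Resolution Conjecture, {\sl Duke Math. J.} {\bf 112} (2002), 379--395.

\item G.~Farkas, M.~Musta\c t\u a, M.~Popa: Divisors on $\mathcal M_{g,g+1}$ and the Minimal Resolution Conjecture for points on canonical curves, {\sl Ann. Sci. \'Ecole Norm. Sup.} {\bf 36} (2003), 553--581.

\item M.~Green, R.~Lazarsfeld: Some results on the syzygies of finite sets and algebraic curves, {\sl Compositio Math.} {\bf 67} (1988), 301--314.

\item C.~Greene, D.J.~Kleitman: Strong versions of Sperner's theorem, {\sl J. Combin. Theory Ser. A} {\bf 20} (1976), 80--88.

\item A.~Hirschowitz, C.~Simpson: La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\PP^n$, {\sl Invent. Math.} {\bf 126} (1996), 467--503.

\item A.~Lorenzini: The minimal resolution conjecture, {\sl J. Algebra} {\bf 156} (1993), 5--35.

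\item C.~Voisin: Green's canonical syzygy conjecture for generic curves of odd genus, {\sl Compositio Math.} {\bf 141} (2005), 1163--1190.

\item C.~Walter: The minimal free resolution of the homogeneous ideal of $s$ general points in $\PP^4$, {\sl Math. Z.} {\bf 219} (1995), 231--234.

\end{list}

\end{document}
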